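\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\Ai}{\operatorname{Ai}}

\begin{document}

\title{Oscillations in drainage equations: Piecewise cubic asymptotics and classification of the solutions.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the drainage equation
\[
\left(\frac{d^3\Phi}{d\tau^3}+1\right)\Phi^p=1
\]
for every $p>0$. For $p=3$, Cuesta and Vel\'azquez showed that the solutions that do not tend to $1$ oscillate, and found their extrema up to a factor $1+o(1)$. The oscillations persist exactly when $p\geq2$. In this whole range we prove that each oscillatory solution differs from a piecewise cubic function, generated by an explicit recursion, by $O(\tau^{-3/(2p-1)})$. This exponent is optimal. The amplitude grows doubly exponentially if $p>2$, and like a tower of exponentials if $p=2$. Conversely, each of these piecewise cubic functions is the asymptote of exactly one solution with $\Phi(-\infty)=1$, and of exactly one solution with a prescribed value at a given point.
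\end{abstract}

\section{Introduction.}

When a thin viscous film runs down a wall towards a region of slower flow, its free surface develops a train of humps separated by narrow necks (see, for instance, \cite{benilov}, \cite{TuckRev}, \cite{WilsonJones}). In the lubrication approximation, the steady height $\Phi>0$ of such a film satisfies an equation of the form
\begin{equation}\label{drain}
\left(\frac{d^3\Phi}{d\tau^3}+1\right)\Phi^p=1\,,\quad p>0\,.
\end{equation}
The exponent $p=3$ describes a Newtonian film that enters a pool (cf. \cite{WilsonJones}), and $p=2$ a film that drains down a dry wall (cf. \cite{TuckRev}). For a power-law fluid of index $\lambda$, the condition of constant flux gives $p=2\lambda+1$. Our aim is to classify the solutions of (\ref{drain}) by their behaviour for increasing $\tau$, for all values of $p$.

The oscillations for $p=3$ were described by means of matched asymptotics in \cite{WilsonJones}. The work closest to ours is that of Cuesta and Vel\'azquez \cite{CV}, who made this description rigorous. They proved that every solution that does not tend to $1$ has maxima
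\begin{equation}\label{old}
L_n=c\,\exp(C_0\,10^n)\,(1+o(1))\quad\mbox{as}\quad n\to\infty\,,
\end{equation}
where $c$ is universal and $C_0$ depends on the solution, together with analogous formulae for the minima and the positions of the extrema. They applied this analysis in \cite{CV2} to construct boundary layers in which fluid accumulates. Formula (\ref{old}) allows an unbounded error. It also leaves open which values of $C_0$ occur, and to what extent $C_0$ determines the solution.

We obtain two main results. The first one concerns the shape of the oscillations. If $p<2$, the solutions that do not tend to $1$ vanish at a finite $\tau$. If $p\geq2$, we associate to each of them a unique \textit{chain}, that is, a function
\begin{equation}\label{chain}
\cP(\tau)=\frac16(\tau-\sigma_n)^2(\sigma_{n+1}-\tau)\quad\mbox{for}\quad\sigma_n\leq\tau\leq\sigma_{n+1}\,,
\end{equation}
whose widths $\ell_n=\sigma_{n+1}-\sigma_n$ tend to infinity and satisfy exactly
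\begin{equation}\label{law}
\ell_{n+1}=F(\ell_n)\,,\qquad
F(\ell)=\begin{cases}A\,\ell^{\mu}\,,\quad\mu=\dfrac{4p-2}{p-2}\,,&p>2\,,\\[2mm]
\exp(\ell^6/648)\,,&p=2\,.\end{cases}
\end{equation}
The constant $A$ depends only on $p$ and is given in (\ref{defA}). We prove in Theorem~\ref{main} that
\begin{equation}\label{rate}
\Phi(\tau)=\cP(\tau)+O\left(\tau^{-\frac{3}{2p-1}}\right)\quad\mbox{as}\quad\tau\to\infty\,,
\end{equation}
and that the exponent cannot be improved. Thus the absolute error tends to zero along the entire profile. For $p=3$, in particular, (\ref{old}) becomes $L_n=c\exp(C_0 10^n)+(c'+o(1))\exp(-C_0 10^n/5)$ with a universal $c'>0$. For $p=2$ we find $\log L_{n+1}\sim\frac{243}{32}L_n^2$.

The second result is the converse (Theorem~\ref{converse}). Every chain is the asymptote of exactly one solution that comes from the flat film, that is, with $\Phi(-\infty)=1$. Therefore every $C_0>0$ occurs in (\ref{old}), and it determines such a solution up to translation. The solutions that share a chain form an ordered family, parametrised by their value at any one point.

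Part of the argument does not depend on the form of the non-linearity, and we carry it out for
\begin{equation}\label{general}
\frac{d^3\Phi}{d\tau^3}=f(\Phi)\,,\qquad f\in C^1(0,\infty)\,,\quad f'<0\,,\quad f(1)=0\,,\quad f>-1\,.
\end{equation}
Any other lower bound on $f$ reduces to this one by rescaling $\tau$. We show that the oscillations persist if and only if
\begin{equation}\label{diverge}
\int_0^1 sf(s)\,ds=\infty\,,
\end{equation}
and that in this case every solution is asymptotic to exactly one solution with $\Phi(-\infty)=1$. The quantitative statement (\ref{rate}) is proved for (\ref{drain}) only.

Third order equations of this kind have also been studied rigorously in \cite{BerettaHP}, \cite{BP} and \cite{Troy}. In particular, a necessary condition on $f$ for a solution to vanish is derived in \cite{BerettaHP}, and we do not claim the global existence part of Theorem~\ref{dichotomy} as new. We also use several known tools. The energy (\ref{energy}) is the one employed in \cite{CV}. The sign properties in Lemma~\ref{compare}, and the construction of monotone solutions by sending a double zero to infinity, come from the linear theory of third order equations (see \cite{Lazer}). Taking $(\Phi')^2$ as a function of $\Phi$ is a standard device for thin films (cf. \cite{BP}).

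The plan of the paper is the following. Section~\ref{sec:general} deals with (\ref{general}). In Section~\ref{sec:formal} we explain formally where (\ref{law}) comes from, in Section~\ref{sec:rigorous} we prove (\ref{rate}), and in Section~\ref{sec:converse} we prove the converse. As in \cite{WilsonJones} and \cite{CV}, the humps are governed by $\Phi'''=-1$ and the necks by
\begin{equation}\label{inner}
\frac{d^3\varphi}{d\zeta^3}=\frac1{\varphi^p}\,.
\end{equation}
The facts that we need about (\ref{inner}) are proved in the Appendix.

\section{The solutions of (\ref{general})}\label{sec:general}

Solutions are always positive and defined on their maximal interval. We write $Jw=(w,w',w'')$, so that $J\Phi$ moves in the phase space $X=(0,\infty)\times\R^2$. We use repeatedly the following interpolation property. On intervals of a fixed length, bounds on $w$ and $w'''$ give a bound on $Jw$; moreover, if $w\to0$ uniformly and $w'''$ stays bounded, then $Jw\to0$.

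\subsection{Global existence and oscillation}

Since $f'<0$, the difference of two solutions satisfies $w'''+qw=0$ with a continuous $q>0$. We define
\[
\cK=\{(x_0,x_1,x_2):\ x_0\geq0\,,\ x_1\leq0\,,\ x_2\geq0\}\,,\qquad Q[w]=(w')^2-2ww''\,.
\]

\begin{lemma}[Comparison]\label{compare}
Let $w'''+qw=-g$, where $q>0$ and $g\geq0$ are continuous. If $Jw(\tau_0)\in\cK$, then $Jw(\tau)\in\cK$ and $w''(\tau)\geq w''(\tau_0)$ for $\tau\leq\tau_0$. If $g=0$ and $w\not\equiv0$, then $Q[w]$ is strictly increasing.
\end{lemma}

\begin{proof}
As a function of $-\tau$, the vector $(w,-w',w'')$ solves a linear system with non-negative coefficients and non-negative source. This gives the first assertion. The second one follows from $Q[w]'=2qw^2$.
\end{proof}

We also need the energy
\begin{equation}\label{energy}
E=\Phi'\Phi''+V(\Phi)\,,\qquad V(x)=-\int_1^xf(s)\,ds\geq0\,,\qquad E'=(\Phi'')^2\,.
\end{equation}

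\begin{theorem}\label{dichotomy}
Let $\Phi$ be a solution of (\ref{general}) that does not satisfy $\Phi\to1$ as $\tau\to\infty$.
\begin{enumerate}
\item If (\ref{diverge}) fails, then $\Phi\to0$ as $\tau$ increases to some finite $\tau^*$.
\item If (\ref{diverge}) holds, then $\Phi$ is defined for all large $\tau$, and $E\to\infty$. For large $\tau$ its critical points are non-degenerate maxima $\tau_n^+$ and minima $\tau_n^-$, with $\tau_n^+<\tau_n^-<\tau_{n+1}^+\to\infty$. The numbers
\[
L_n=\Phi(\tau_n^+)\,,\quad M_n=\Phi(\tau_n^-)\,,\quad b_n=-\Phi''(\tau_n^+)
\]
satisfy $L_n\uparrow\infty$, $M_n\downarrow0$ and $0<b_n^3<3L_n$. Moreover, $\Phi\geq2$ on $[\tau_n^+,\tau_n^++1]$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose first that the interval of existence has a finite right end $\tau^*$. Since $\Phi'''>-1$, the function $\Phi''$ is bounded below near $\tau^*$. Hence $\Phi'$ has a limit in $(-\infty,\infty]$, and $\Phi$ has a limit in $[0,\infty]$. If the latter were not zero, $f(\Phi)$ would be bounded and the solution could be continued. Thus $\Phi\to0$, the limit of $\Phi'$ is finite, and $\Phi\leq C(\tau^*-\tau)$. Since $f$ decreases, for $\tau_0$ close to $\tau^*$ we get
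\[
\Phi'(\tau)\geq-C'+\int_{\tau_0}^\tau(\tau-s)\,f(C(\tau^*-s))\,ds\,.
\]
Letting $\tau\to\tau^*$, we see that (\ref{diverge}) fails.

Suppose now that $\Phi$ exists for all large $\tau$. We prove that it has the properties listed in the second part, and then that (\ref{diverge}) holds. The solution has no limit: a limit in $(1,\infty]$ would give $\Phi'''\leq-c<0$ and $\Phi\to-\infty$, and a limit in $[0,1)$ would give $\Phi\to\infty$. In particular it is not eventually monotone. By Lemma~\ref{compare}, $J(\Phi-1)\notin\cK\cup(-\cK)$ for large $\tau$, and so $(\Phi-1)\Phi''<0$ at every large critical point. These points are therefore, alternately, non-degenerate maxima above $1$ and non-degenerate minima below $1$.

We have $E=V(\Phi)$ at critical points, so $L_n$ increases and $M_n$ decreases. From $\Phi'''>-1$ we get $\Phi''(\tau_n^+-s)\leq s-b_n$ for $s\geq0$. Hence $\tau_{n-1}^-<\tau_n^+-b_n$, and (\ref{energy}) gives
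\[
L_n>V(L_n)\geq V(M_{n-1})+\tfrac13b_n^3\geq V(L_{n-1})+\tfrac13b_n^3\,.
\]
On the other hand, $Q[\Phi-1](\tau_n^+)=2(L_n-1)b_n$ increases. If $L_n$ were bounded, $b_n$ would be bounded away from zero, against the last display. Thus $L_n\to\infty$, and then $E\to\infty$ and $M_n\to0$. Also, $\Phi\geq L_n-\frac12b_n-\frac16$ on $[\tau_n^+,\tau_n^++1]$.

Finally, let $-v$ be the slope at the first point after $\tau_n^+$ where $\Phi=1$. Up to that point $\Phi''<0$, so $Q=Q[\Phi-1]\geq(\Phi')^2$. Where $\Phi\geq2$ we have $Q'\geq2|f(2)|$, and hence $(Q^{3/2})'\geq3|f(2)|\,|\Phi'|$. It follows that $v^3\geq3|f(2)|(L_n-2)$. Beyond that point, and as long as $\Phi'\leq-v/2$,
\[
\Phi''\leq\frac2v\int_\Phi^1f(s)\,ds\,,\qquad\Phi'\leq-v+\frac4{v^2}\int_0^1sf(s)\,ds\,.
\]
If the last integral were finite and $n$ large, the inequality $\Phi'\leq-v/2$ would persist until $\Phi$ vanished. Therefore (\ref{diverge}) holds.
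\end{proof}

We call the solutions in the second part of Theorem~\ref{dichotomy} \textit{oscillatory}.

\subsection{The unstable manifold and the classification of solutions}

In this section we assume (\ref{diverge}), so that the flow on $X$ is defined for all positive times. The eigenvalues at the critical point $(1,0,0)$ are the cube roots of $f'(1)<0$. One is negative, and the other two are complex with positive real part. Let $\cU$ be the set of solutions $U$ such that $U\to1$ as $\tau\to-\infty$, the constant one included. By interpolation, these are the solutions on the two-dimensional unstable manifold $W^u$.

\begin{theorem}\label{classification}
Assume (\ref{diverge}).
\begin{enumerate}
\item For every solution $\Phi$ of (\ref{general}) there is exactly one $U\in\cU$ such that $\Phi-U\to0$ as $\tau\to\infty$.
\item For every $U\in\cU$, $\tau_0\in\R$ and $y>0$ there is exactly one solution with $\Phi(\tau_0)=y$ and $\Phi-U\to0$ as $\tau\to\infty$.
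\item If $y>U(\tau_0)$, then $\Phi-U$ is positive, decreasing and convex, and $\Phi\to\infty$ as $\tau\to-\infty$. If $y<U(\tau_0)$, then $U-\Phi$ is positive, decreasing and convex, and $\Phi\to0$ as $\tau$ decreases to a finite value.
\end{enumerate}
\end{theorem}

We first prove two lemmas.

\begin{lemma}\label{nocross}
Suppose that the difference $w$ of two distinct solutions has a finite limit as $\tau\to\infty$. Then the limit is zero, one of the functions $\pm w$ is positive, decreasing and convex wherever it is defined, and the two solutions do not both belong to $\cU$.
\end{lemma}

\begin{proof}
By Theorem~\ref{dichotomy}, either both solutions tend to $1$, or both are unbounded and have lower limit $0$. So $w\to0$. In either case there are unit intervals, going to infinity, on which both solutions exceed $\frac12$. There $w'''$ is bounded, and so $Q[w]\to0$ along them. Since $Q[w]$ is strictly increasing, it is negative everywhere. Hence $ww''>0$, which together with $w\to0$ gives the second assertion. If both solutions were in $\cU$, then $Q[w]$ would also tend to zero as $\tau\to-\infty$, which is impossible.
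\end{proof}

In particular, every non-constant $U\in\cU$ is oscillatory. The critical point is a source for the flow on $W^u$. We fix a small closed disc $D\subset W^u$ around it, whose boundary $\gamma$ is crossed exactly once by each non-constant orbit in $W^u$.

\begin{lemma}\label{manifold}
The set $W^u$ is closed in $X$. Every sufficiently large number is the value of some $U\in\cU$ at a maximum.
\end{lemma}

\begin{proof}
Let $e>0$. Since $E$ increases to infinity along each orbit through the compact set $\gamma$, there is a time $T$ after which $E>e$ on all of them. Thus $W^u\cap\{E\leq e\}$ lies in the image of $D$ at time $T$, which is a compact subset of $W^u$. Hence $W^u$ is closed.

For a non-constant $U\in\cU$ we have $Q[U-1]>0$, so $(U-1)U''<0$ at all its critical points. The map that sends a maximum in $W^u$ to the following one is therefore continuous. Near $(1,0,0)$ the manifold is a graph over the $(\Phi,\Phi')$-plane, and the orbits spiral. So the curve $\{\Phi'=0,\ \Phi>1\}$ in this graph contains an arc that joins two consecutive maxima of one solution. The iterates of this arc join all later pairs of consecutive maxima of that solution, and their heights tend to infinity.
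\end{proof}

\begin{proof}[Proof of Theorem~\ref{classification}]
Both uniqueness statements follow from Lemma~\ref{nocross}.

For the existence in the first part we may assume that $\Phi$ is oscillatory. For large $n$, Lemma~\ref{manifold} gives $U_n\in\cU$ with a maximum of height $L_n$ at $\tau_n^+$. Then $w_n=U_n-\Phi$ has a double zero at $\tau_n^+$. By Lemma~\ref{compare}, $Jw_n$ stays in $\cK$ or stays in $-\cK$ for $\tau\leq\tau_n^+$.

Fix a large $j$ and let $n>j+1$. We claim that $U_n(\tau_j^-)<1$. This is clear if $w_n\leq0$. Otherwise $U_n'\leq0<U_n''$ at $\tau_j^-$. If also $U_n\geq1$ there, Lemma~\ref{compare} applied to $U_n-1$ would bound $U_n''$ away from zero as $\tau\to-\infty$, which is false. The claim gives $|w_n(\tau_j^-)|<1$, and so $|w_n|<1$ on $[\tau_j^-,\tau_n^+]$. On $[\tau_{j+1}^+,\tau_{j+1}^++1]$ we then have $1\leq U_n\leq C$, and $JU_n(\tau_{j+1}^+)$ stays in a compact subset of $X$. Since $W^u$ is closed, a subsequence of $U_n$ converges to some $U\in\cU$. The difference $U-\Phi$ is monotone and bounded for large $\tau$, so it tends to zero by Lemma~\ref{nocross}.

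For the second part we may assume $y\neq U(\tau_0)$. Let $\iota$ be the sign of $y-U(\tau_0)$. Given $T\geq\tau_0+1$ and $\theta\geq0$, let $\Phi_\theta$ be the solution with
\[
J\Phi_\theta(T)=JU(T)+(0,0,\iota\theta)\,.
\]
Let $[0,\theta^*)$ be the largest interval of values of $\theta$ for which $\Phi_\theta$ is defined on $[\tau_0,T]$. On $[\tau_0,T]$ we have $\iota J(\Phi_\theta-U)\in\cK$.

If $\Phi_\theta(\tau_0)$ lies between $U(\tau_0)$ and $y$, then $J\Phi_\theta(\tau_0)$ belongs to a compact set $Z\subset X$ that does not depend on $\theta$ or $T$. Indeed, $|\Phi_\theta-U|\leq|y-U(\tau_0)|$ on $[\tau_0,T]$. Moreover, $\Phi_\theta\geq c>0$ on a fixed interval $[\tau_0,\tau_0+c]$, because $\Phi_\theta\geq U$ if $\iota=1$, whereas $\Phi_\theta'\geq U'$ and $\Phi_\theta(\tau_0)\geq y$ if $\iota=-1$. Interpolation on that interval gives $Z$.

Suppose that $\Phi_\theta(\tau_0)\neq y$ for all $\theta<\theta^*$. Then $J\Phi_\theta(T)$ stays in the compact image of $Z$ under the flow. So $\theta^*$ is finite and $\Phi_{\theta^*}$ is defined on $[\tau_0,T]$, against the choice of $\theta^*$. Hence the value $y$ is attained for each $T$. Letting $T\to\infty$ along a suitable sequence, we obtain a solution with $\Phi(\tau_0)=y$ and $\iota J(\Phi-U)\in\cK$ on $[\tau_0,\infty)$. By Lemma~\ref{nocross}, $\Phi-U\to0$.

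The signs in the third part come from Lemma~\ref{nocross}. If $\Phi>U$, then $f(\Phi)$ is bounded on bounded intervals, so $\Phi$ is defined on $\R$, and $\Phi-U\to\infty$ as $\tau\to-\infty$ by convexity. If $\Phi<U$, the same convexity shows that $\Phi$ cannot remain positive for all negative $\tau$. At the left end of its interval of existence $\Phi$ has a limit, because $U-\Phi$ is monotone, and this limit must be zero.
\end{proof}

\section{The solutions of (\ref{drain})}

For $f(\Phi)=\Phi^{-p}-1$, condition (\ref{diverge}) means that $p\geq2$. Theorem~\ref{dichotomy} settles the case $p<2$, and from now on we assume $p\geq2$.

\subsection{Oscillations: The formal matching}\label{sec:formal}

This section motivates the definition of a chain; the formal arguments are not used in the proofs. The necks are described by the solution $\varphi$ of (\ref{inner}) given in Theorem~\ref{neck} of the Appendix. It satisfies $\varphi(0)=1$, $\varphi'(0)=0$ and $\varphi''(-\infty)=0$, and it defines positive constants $\beta_*$, $\kappa$, $\nu$ and, if $p>2$, $k$ by
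\begin{equation}\label{constants}
\beta_*=\varphi''(0)\,,\qquad k=-\varphi'(-\infty)\,,\qquad
\varphi(\zeta)=\nu+\frac\kappa2(\zeta-\zeta_*)^2+o(1)\quad\mbox{as}\quad\zeta\to\infty\,.
\end{equation}
Since $\varphi$ leaves the neck as a parabola, each hump should be a solution of $\Phi'''=-1$ that starts with a double zero. This gives (\ref{chain}). An arc of width $\ell$ starts with second derivative $\ell/3$, reaches the height $\frac2{81}\ell^3$ at two thirds of its width, and ends with slope $-\ell^2/6$.

A neck of height $m$ has the form $m\varphi(m^{-(p+1)/3}\tau)$. If $p>2$, it converts the incoming slope $-km^{(2-p)/3}$ into the outgoing second derivative $\kappa m^{(1-2p)/3}$. Equating these to $-\ell_n^2/6$ and $\ell_{n+1}/3$, we obtain (\ref{law}) with
\begin{equation}\label{defA}
A=3\kappa\,(6k)^{-\mu/2}\,.
\end{equation}
The widths of a chain are then
\[
\ell_n=A^{-1/(\mu-1)}\exp\left(\tfrac13C_0\,\mu^n\right)\,,\qquad C_0>0\,.
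\]
If $p=2$ there is no limiting slope, and $|\varphi'|^3\approx3\log\varphi$ as $\zeta\to-\infty$. The matching then gives $\log\ell_{n+1}\approx\log(1/m)\approx\frac13(\ell_n^2/6)^3$, which is the second case of (\ref{law}).

We identify two chains if they agree for large $\tau$. We fix $\ell_*$ such that $F(\ell)\geq2\ell$ and $F'(\ell)\geq2$ for $\ell\geq\ell_*$. Up to translation, chains correspond to the points of the circle $\mathbb{S}$ obtained from $[\ell_*,\infty)$ by identifying each $\ell$ with $F(\ell)$.

\subsection{Oscillations: The rigorous asymptotics}\label{sec:rigorous}

\begin{theorem}\label{main}
Let $p\geq2$ and $\alpha=3/(2p-1)$. For every solution $\Phi$ of (\ref{drain}) that does not tend to $1$ as $\tau\to\infty$ there is exactly one chain $\cP$ such that $\Phi-\cP\to0$. Moreover,
\begin{equation}\label{M1}
0<\limsup_{\tau\to\infty}\ \tau^\alpha\,|\Phi(\tau)-\cP(\tau)|<\infty\,.
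\end{equation}
If the arcs of $\cP$ are suitably numbered, then, as $n\to\infty$,
\begin{equation}\label{M2}
M_{n-1}=\left(\frac{3\kappa}{\ell_n}\right)^{\alpha}(1+o(1))\,,\qquad
L_n=\frac2{81}\ell_n^3+\frac\nu9\left(\frac{3\kappa}{\ell_n}\right)^{\alpha}(1+o(1))\,,
\end{equation}
\begin{equation}\label{M3}
\tau_n^+=\sigma_n+\frac23\ell_n+o(\ell_n^{-2})\,,\qquad
\tau_n^-=\sigma_{n+1}+o(\ell_n^{-2})\,,\qquad
\Phi''(\tau_n^+)=-\frac{\ell_n}3+o(\ell_n^{-2})\,.
\end{equation}
\end{theorem}

\begin{remark}
For $p=3$ we have $\mu=10$ and $\alpha=\frac35$, and the leading terms give the growth laws of \cite{CV}. In particular $\tau_n^+\sim(12L_n)^{1/3}$ and $\tau_n^-\sim\frac32\tau_n^+$, which amends the constant factors printed for these two sequences in the arXiv version of \cite{CV}.
\end{remark}

The proof rests on three lemmas, which follow a solution through one oscillation. Let $\tau^+<\tau^-<\tilde\tau^+$ be consecutive critical points of an oscillatory solution, with
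\[
\Phi(\tau^+)=L\,,\qquad\Phi''(\tau^+)=-b\,,\qquad0<b^3<3L\,.
\]
We assume that $L$ is large. This threshold, the positive constants $c$ and $C$, and the constants implicit in $O(\cdot)$ depend only on $p$. We write $x\asymp y$ if $cy\leq x\leq Cy$.

To the maximum $\tau^+$ we attach the cubic
\begin{equation}\label{cubic}
P(\tau)=L-\frac b2(\tau-\tau^+)^2-\frac16(\tau-\tau^+)^3=N+\frac16(\tau-s)^2(s+d-\tau)\,,
\end{equation}
where
\begin{equation}\label{param}
d=3b\,,\qquad s=\tau^+-\frac23d\,,\qquad N=L-\frac2{81}d^3\,.
\end{equation}
Thus $P$ has its local minimum at $s$, with $P(s)=N$ and $P''(s)=b$. Let $z$ be the zero of $P$ to the right of $\tau^+$, and let $K=-P'(z)$. Then $z-\tau^+\asymp L^{1/3}$ and $K\asymp L^{2/3}$. We pass from the hump to the neck at the point $t_1\in(\tau^+,z)$ defined by
\[
P(t_1)=h\,,\qquad h:=L^{-1/p}\,,
\]
and we set $\eta=h/L$.

\begin{lemma}[Descent]\label{descent}
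We have $t_1<\tau^-$, $z-t_1\asymp h/K$, and $0\leq\Phi-P\leq C/L$ on $[\tau^+,t_1]$. Moreover,
\[
h\leq\Phi(t_1)\leq2h\,,\qquad\Phi'(t_1)=-K(1+O(\eta))\,,\qquad-CL^{1/3}\leq\Phi''(t_1)<0\,.
\]
\end{lemma}

\begin{proof}
The function $r=\Phi-P$ satisfies $r'''=\Phi^{-p}$ and $Jr(\tau^+)=0$, so $\Phi\geq P$ to the right of $\tau^+$. By concavity, $cK(z-\tau)\leq P(\tau)\leq K(z-\tau)$ on $[\tau^+,z]$. Hence $z-t_1\asymp h/K$, and on $[\tau^+,t_1]$
\[
0\leq r^{(2-j)}\leq CK^{-j-1}\int_h^{CL}x^{j-p}\,dx\,,\qquad j=0,1,2\,.
\]
Since $p\geq2$ and $h^{-p}=L$, this gives
\[
r''\leq CL^{1/3}h\,,\qquad r'\leq CL^{-1/3}h^2\log L\leq CK\eta\,,\qquad r\leq C/L\,.
\]
Also, $|P''|\leq CL^{1/3}$ on $[\tau^+,z]$, so $P'(t_1)=-K+O(L^{1/3}h/K)=-K(1+O(\eta))$.

On the first half of $[\tau^+,z]$ we have $\Phi\geq L/2>1$, and so $\Phi''\leq-b$. On the rest of $[\tau^+,t_1]$ we have $P''\leq-cL^{1/3}$, which dominates $r''$. Thus $\Phi''<0$ on $[\tau^+,t_1]$, and $t_1<\tau^-$.
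\end{proof}

We now set $M=\Phi(\tau^-)\leq2h$ and $\beta=M^{(2p-1)/3}\Phi''(\tau^-)$. The natural variables at the minimum are
\begin{equation}\label{innervar}
\Phi=M\phi(\zeta)\,,\qquad\tau=\tau^-+M^{(p+1)/3}\zeta\,,
\end{equation}
in which
\begin{equation}\label{innereq}
\phi'''=\phi^{-p}-\varepsilon\,,\qquad J\phi(0)=(1,0,\beta)\,,\qquad\varepsilon=M^p\,.
\end{equation}

\begin{lemma}[Entry into the neck]\label{entry}
As $L\to\infty$ we have $\beta\to\beta_*$, uniformly in $b$, and
\begin{equation}\label{short}
(\tau^--t_1)+M^{(p+1)/3}\leq Ch/K\,.
\end{equation}
If $p>2$, then $M=(k/K)^{3/(p-2)}(1+O(\eta))$ and $|\beta-\beta_*|+M^p=O(\eta)$. If $p=2$, then $\log(1/M)=\frac13K^3(1+O(\eta))$.
\end{lemma}

\begin{proof}
\textit{The case $p>2$.} Let $m=(k/K)^{3/(p-2)}$ and write $\Phi(\tau)=m\psi(m^{-(p+1)/3}\tau)$. Then $\psi'''=\psi^{-p}-m^p$ and $\psi'=k\Phi'/K$. While $\psi$ decreases, we regard $Y=(\psi')^2$ as a function of $x=\psi$. It satisfies
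\[
Y'=2\psi''\,,\qquad Y''=-2(x^{-p}-m^p)\,Y^{-1/2}\,.
\]
The point $t_1$ corresponds to $x=R:=\Phi(t_1)/m$. Lemma~\ref{descent} gives
\[
Y(R)=k^2+O(\eta)\,,\qquad RY'(R)=O(\eta)\,,\qquad m^pR^2\leq R^{2-p}\leq Ch^{2-p}K^{-3}=O(\eta)\,.
\]
In particular $R$ is large. As long as $Y\geq k^2/2$ on $[x,R]$, integration yields
\begin{equation}\label{Yeq}
Y(x)=k^2+O(\eta)-2\int_x^R\frac{\xi-x}{\xi^p\sqrt{Y(\xi)}}\,d\xi\,,\qquad
Y'(x)=O(\eta)+2\int_x^R\frac{d\xi}{\xi^p\sqrt{Y(\xi)}}\,.
\end{equation}
Let $Y_*$ be the corresponding function for the decreasing branch of $\varphi$. Since $Y_*(\infty)=k^2$ and $Y_*'(\infty)=0$, it also satisfies (\ref{Yeq}), the integrals over $(R,\infty)$ being $O(R^{2-p})$.

We fix $x_0$, depending only on $p$, such that $x_0^{2-p}$ is sufficiently small. A continuation argument in (\ref{Yeq}) shows that $Y,Y_*\geq k^2/2$ on $[x_0,R]$. Subtracting the two equations, we get
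\[
\sup_{[x_0,R]}|Y-Y_*|\leq C\eta+\frac12\sup_{[x_0,R]}|Y-Y_*|\,.
\]
Therefore $Y-Y_*$, and then also $Y'-Y_*'$, is $O(\eta)$ at $x_0$. This means that $J\psi$ and $J\varphi$ differ by $O(\eta)$ when the two functions cross the level $x_0$. Since $m^p=O(\eta)$, they remain $O(\eta)$ apart, after a translation, on a fixed interval that contains the non-degenerate minimum of $\varphi$. Hence $M=m(1+O(\eta))$ and $\beta=\beta_*+O(\eta)$. The descent of $\psi$ from $R$ to its minimum takes a time $O(R)$, and $Rm^{(p+1)/3}\asymp h/K$. This gives (\ref{short}).

\textit{The case $p=2$.} We first show that $\beta\to\beta_*$. If $\beta\geq\beta_*$, Lemma~\ref{compare} with $w=\phi-\varphi$ and $g=\varepsilon$ gives $\phi''\geq\varphi''>0$ for $\zeta\leq0$. This is false at $\tau^+$, so $\beta<\beta_*$. Suppose that $\beta\to\beta_0<\beta_*$ along a sequence with $L\to\infty$. By the last assertion of Theorem~\ref{neck} and continuous dependence, there is a $\zeta_1<0$ such that $\phi'(\zeta_1)>0$ and $\phi$ is uniformly bounded on $[\zeta_1,0]$. The maximum preceding $\zeta=0$ then lies in this interval. But its height is $L/M\to\infty$, a contradiction.

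Let $v=-\Phi'$ on $[t_1,\tau^-]$. There $E\geq V(L)>0$ and $V(\Phi)=\Phi+\Phi^{-1}-2\leq\Phi^{-1}$, so
\begin{equation}\label{vbound}
v\,\Phi\,\Phi''\leq1\,.
\end{equation}
This implies $(v^3)'\geq3(\log\Phi)'$. Thus $v\geq K/2$ until $\Phi$ reaches the level $a=h/K$, which takes a time $O(h/K)$. From then until $\tau^-$ we have $0<\Phi\leq a$ and $\Phi'''\geq\frac12a^{-2}$. If this last interval has length $3H$, the third difference of $\Phi$ with step $H$ gives $\frac12H^3a^{-2}\leq4a$. So $H\leq2a$, and (\ref{short}) follows.

To compute $M$ we use the identity
\[
G'=\Phi(\Phi'')^2\,,\qquad G:=\Phi\Phi'\Phi''-\frac13(\Phi')^3-\log\Phi+\frac12\Phi^2\,.
\]
We have $G(\tau^-)=\log(1/M)+O(1)$. Since $K^3\eta\asymp hL=L^{1/2}$, Lemma~\ref{descent} gives $G(t_1)=\frac13K^3(1+O(\eta))$. It is therefore enough to show that the integral of $\Phi(\Phi'')^2$ over $[t_1,\tau^-]$ is $O(\log K)$.

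On this interval $\Phi''$ increases. By Lemma~\ref{descent} and (\ref{short}), the part where $\Phi''<0$ contributes $O(hL^{2/3}\cdot h/K)=O(1)$, and $v\leq2K$ throughout. The part $-1\leq\zeta\leq0$ contributes at most $\int_{-1}^0\phi(\phi'')^2d\zeta=O(1)$, and $v\geq c$ at $\zeta=-1$, because $J\phi\to J\varphi$ locally uniformly. On the remaining part $v$ decreases, and by (\ref{vbound}) the contribution is at most $\int_c^{2K}dv/v$.
\end{proof}

We mark with a tilde the quantities (\ref{cubic})--(\ref{param}) attached to the next maximum $\tilde\tau^+$.

\begin{lemma}[Ascent]\label{ascent}
We have $|\Phi-\tilde P|\leq CM$ on $[\tau^-,\tilde\tau^+]$, and
\[
|\tilde s-\tau^-|\leq CM^{(p+1)/3}\,,\qquad
\tilde d=M^{-(2p-1)/3}\big(3\kappa+O(|\beta-\beta_*|+M^p)\big)\,.
\]
Moreover, $\tilde N/M\to\nu$ as $L\to\infty$, uniformly in $b$.
\end{lemma}

\begin{proof}
We work with (\ref{innereq}), where $\varepsilon\to0$ and $\beta\to\beta_*$. Let $\zeta^+$ correspond to $\tilde\tau^+$. Since $\phi'''>-\varepsilon$, we have $\phi'>0$ and $\phi\geq1+\beta\zeta^2/6$ on $(0,2\beta/\varepsilon]$. It follows that $\phi''\leq C$ and $\phi'\leq C/\varepsilon$ on that interval. From there until $\zeta^+$ we have $\phi\geq c\varepsilon^{-2}$, and so $\phi'''\leq-\varepsilon/2$. Therefore
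\begin{equation}\label{parabolic}
\zeta^+\asymp1/\varepsilon\,,\qquad\phi\geq c(1+\zeta)^2\quad\mbox{on}\quad[0,\zeta^+]\,.
\end{equation}
By dominated convergence, the integrals $I_j=\int_0^{\zeta^+}\zeta^j\phi^{-p}d\zeta$, $j=0,1,2$, tend to the numbers $I_j^*$ in (\ref{moments}).

Let $\hat P$ denote $\tilde P$ in the variables (\ref{innervar}). Taylor's formula at $\zeta^+$ gives
\[
\hat P(\zeta)-\phi(\zeta)=\frac12\int_\zeta^{\zeta^+}(\xi-\zeta)^2\phi(\xi)^{-p}\,d\xi\,.
\]
On $[0,\zeta^+]$ this lies between $0$ and $I_2/2$, which proves the first assertion. Evaluating it and its derivatives at $\zeta=0$, we find
\[
\hat P(\zeta)=1+\frac{I_2}2-I_1\zeta+\frac{\beta+I_0}2\zeta^2-\frac\varepsilon6\zeta^3\,.
\]
The local minimum of $\hat P$ is thus at a point $\zeta=O(1)$, where
\[
\hat P=1+\frac{I_2}2-\frac{I_1^2}{2(\beta+I_0)}+O(\varepsilon)\,,\qquad\hat P''=\beta+I_0+O(\varepsilon)\,.
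\]
In view of (\ref{moments}), it only remains to show that $I_0-I_0^*=O(|\beta-\beta_*|+\varepsilon)$.

Let $\Delta(\zeta)=\int_0^\zeta|\phi^{-p}-\varphi^{-p}|\,d\xi$. Integrating the two equations, we get
\[
|\phi-\varphi|\leq\zeta^2\big(|\beta-\beta_*|+\varepsilon\zeta+\Delta\big)\,.
\]
The lower bound in (\ref{parabolic}) also holds for $\varphi$, and so
\[
\Delta'\leq C(1+\zeta)^{-2p}\big(|\beta-\beta_*|+\varepsilon\zeta+\Delta\big)\,.
\]
By Gronwall's lemma, $\Delta(\zeta^+)\leq C(|\beta-\beta_*|+\varepsilon)$. Finally, $\int_{\zeta^+}^\infty\varphi^{-p}d\zeta=O(\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We give the index $n$ to the quantities attached to $\tau_n^+$, and we take $n$ large.

\textit{The recursion.} By Lemmas~\ref{entry} and \ref{ascent},
\begin{equation}\label{NM}
N_n\sim\nu M_{n-1}\,,\qquad M_{n-1}\sim(3\kappa/d_n)^\alpha\,.
\end{equation}
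Then $L_n\asymp d_n^3$ by (\ref{param}), and $h_n\asymp d_n^{-3/p}=o(N_n)$. We set
\[
\delta_n=6N_n/d_n^2\,,\qquad\rho_n=h_n/d_n^2=o(\delta_n)\,.
\]
Expanding the second expression in (\ref{cubic}) near $s_n+d_n$, where $P_n'=-d_n^2/6$ and $P_n''=-\frac23d_n$, we obtain
\[
z_n=s_n+d_n+\delta_n+O(d_n^{-5})\,,\qquad\sqrt{6K_n}=d_n+2\delta_n+O(d_n^{-5})\,.
\]
Lemmas~\ref{entry} and \ref{ascent} also give
\[
d_{n+1}=3\kappa\left(\frac{K_n}k\right)^{\mu/2}(1+O(\eta_n))\quad\mbox{if}\ p>2\,,\qquad
\log d_{n+1}=\frac13K_n^3(1+O(\eta_n))\quad\mbox{if}\ p=2\,.
\]
In both cases this says that $F^{-1}(d_{n+1})=\sqrt{6K_n}\,(1+O(\eta_n))$. By the three lemmas, the points $z_n$, $\tau_n^-$ and $s_{n+1}$ are within $O(h_n/K_n)$ of each other. Since $d_n\eta_n\asymp h_n/K_n\asymp\rho_n$ and $d_n^{-5}=O(\rho_n)$, we arrive at
\begin{equation}\label{recursion}
F^{-1}(d_{n+1})=d_n+2\delta_n+O(\rho_n)\,,\qquad s_{n+1}=s_n+d_n+\delta_n+O(\rho_n)\,.
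\end{equation}
In particular $d_{n+1}\geq d_n^4$ (notice that $\mu>4$), and so
\begin{equation}\label{tail}
\sum_{j>n}\delta_j=O(d_{n+1}^{-2})=O(\rho_n)\,.
\end{equation}

\textit{Construction of the chain.} By (\ref{recursion}), $F^{-1}$ maps $[d_{n+1}-1,d_{n+1}+1]$ into $[d_n-1,d_n+1]$ with Lipschitz constant at most $\frac12$. Hence the limits $\ell_n=\lim_{j\to\infty}F^{-j}(d_{n+j})$ exist, and they satisfy
\begin{equation}\label{limit}
\ell_{n+1}=F(\ell_n)\,,\qquad|\ell_n-F^{-j}(d_{n+j})|\leq2^{-j}\,.
\end{equation}
Iterating the inequality $|\ell_n-F^{-1}(d_{n+1})|\leq\frac12|\ell_{n+1}-d_{n+1}|$, we see that its left-hand side is at most $C\sum_{j>n}\delta_j$. Thus $\ell_n=d_n+2\delta_n+O(\rho_n)$, and we can define
\[
\sigma_n=s_n+\sum_{j\geq n}(s_{j+1}-s_j-\ell_j)\,.
\]
Then $\sigma_{n+1}-\sigma_n=\ell_n$, so these points define a chain $\cP$. By (\ref{recursion}) and (\ref{tail}),
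\begin{equation}\label{shadow}
d_n=\ell_n-2\delta_n+O(\rho_n)\,,\qquad s_n=\sigma_n+\delta_n+O(\rho_n)\,.
\end{equation}
As $\delta_n=o(\ell_n^{-2})$, this gives (\ref{M3}). It also gives
\[
L_n=N_n+\frac2{81}d_n^3=\frac2{81}\ell_n^3+N_n-\frac89N_n+O(h_n)\,,
\]
and (\ref{M2}) follows from (\ref{NM}).

\textit{The error.} Lemma~\ref{ascent} shows that $|\Phi-P_n|\leq CM_{n-1}$ on $[\tau_{n-1}^-,\tau_n^+]$. On $[\tau_n^+,\tau_n^-]$ we have $|\Phi-P_n|\leq Ch_n$. Indeed, Lemma~\ref{descent} applies up to $t_1$, and afterwards both functions are $O(h_n)$ by (\ref{short}). By (\ref{shadow}), $P_n$ differs from the polynomial in (\ref{chain}) by $O(d_n^2\delta_n)=O(N_n)$ on $[\tau_{n-1}^-,\tau_n^-]$. This polynomial coincides there with $\cP$, except possibly between $\tau_j^-$ and $\sigma_{j+1}$ for $j=n-1,n$.

The interval between $\tau_n^-$ and $\sigma_{n+1}$ has length $O(M_n^{(p+1)/3})$, by Lemma~\ref{ascent} and because $d_{n+1}^{-2}\asymp M_n^{(4p-2)/3}$. It is bounded in the variables (\ref{innervar}), so $\Phi=O(M_n)$ on it. On the same interval
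\[
\cP=O\big(\ell_n^2M_n^{(p+1)/3}+\ell_{n+1}M_n^{2(p+1)/3}\big)=O(h_n)\,.
\]
We have covered a half-line by intervals on each of which, for some $n$, $|\Phi-\cP|\leq C\ell_n^{-\alpha}$ and $\tau\leq2\ell_n$. This proves the upper bound in (\ref{M1}). The lower bound follows from (\ref{M2}), since $\cP(\tau_n^+)\leq\frac2{81}\ell_n^3$ and $\tau_n^+\sim\frac23\ell_n$.

\textit{Uniqueness.} Let $\bar\cP$ be a chain with $\cP-\bar\cP\to0$. On a unit interval around the top of the $n$-th arc of $\cP$, the function $\bar\cP$ is positive, so it consists of a single arc, of index $j(n)$ say. There $\cP-\bar\cP$ is a polynomial of degree at most two, and it tends to zero together with its derivatives. On the $n$-th arc we have
\[
\cP'+\frac12(\cP'')^2=\frac{\ell_n^2}{18}\,,\qquad\cP''=\frac{\ell_n}3-(\tau-\sigma_n)\,,
\]
and similarly for $\bar\cP$. Hence $\bar\ell_{j(n)}-\ell_n\to0$ and $\bar\sigma_{j(n)}-\sigma_n\to0$. It follows that $j(n+1)=j(n)+1$ for large $n$, and then $F'\geq2$ forces $\bar\ell_{j(n)}=\ell_n$. So $\bar\sigma_{j(n)}-\sigma_n$ is eventually constant, and therefore zero.
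\end{proof}

\subsection{Oscillations: The converse problem}\label{sec:converse}

\begin{theorem}\label{converse}
Let $p\geq2$ and let $\cP$ be a chain. There is exactly one solution $U$ of (\ref{drain}) such that
\[
U\to1\quad\mbox{as}\quad\tau\to-\infty\,,\qquad U-\cP\to0\quad\mbox{as}\quad\tau\to\infty\,.
\]
For every $\tau_0\in\R$ and $y>0$ there is exactly one solution with $\Phi(\tau_0)=y$ and $\Phi-\cP\to0$ as $\tau\to\infty$. Its behaviour for decreasing $\tau$ is given by the third part of Theorem~\ref{classification}.
\end{theorem}

\begin{proof}
Each point of the closed curve $\gamma\subset W^u$ determines an oscillatory solution, hence a chain, and hence a point of $\mathbb{S}$. We claim that this map from $\gamma$ to $\mathbb{S}$ is continuous. Given a point of $\gamma$, choose $n$ such that $L_{n-1}$ is large. All the critical points of these solutions are non-degenerate, so each $d_{n+j}$ is a continuous function on a fixed neighbourhood of the given point. The estimates in Lemmas~\ref{descent}--\ref{ascent} depend only on $p$, so (\ref{limit}) holds throughout that neighbourhood. Thus $\ell_n$ is a uniform limit of continuous functions.

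If two points of $\gamma$ have the same image, their chains are translates of each other. After a translation, the difference of the two solutions then tends to zero, and they coincide by Lemma~\ref{nocross}. Since an orbit crosses $\gamma$ only once, the two points are equal.

A continuous injective map from a circle to a circle is onto. So, after a translation, every chain is the asymptote of some $U\in\cU$. The remaining assertions follow from Theorem~\ref{classification}.
\end{proof}

\renewcommand{\theequation}{A.\arabic{equation}}\setcounter{equation}{0}
\section*{Appendix. The equation (\ref{inner}) for the necks}

For $p=3$, the solution below was found in \cite{CV} as a separatrix in a phase plane. Here we obtain it for all $p\geq2$ by shooting. Let $\varphi_\beta$ be the solution of (\ref{inner}) with $J\varphi_\beta(0)=(1,0,\beta)$.

\begin{theorem}\label{neck}
Let $p\geq2$. There is exactly one $\beta_*$ such that $\varphi=\varphi_{\beta_*}$ is defined on $\R$ and $\varphi''(-\infty)=0$. It is positive, $\varphi''>0$ on $\R$, and $k=-\varphi'(-\infty)$ is positive and finite if $p>2$. The expansion in (\ref{constants}) holds with $\zeta_*=I_1^*/\kappa$ and
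\begin{equation}\label{moments}
\kappa=\beta_*+I_0^*\,,\qquad\nu=1+\frac{I_2^*}2-\frac{(I_1^*)^2}{2\kappa}>1\,,\qquad
I_j^*=\int_0^\infty\zeta^j\varphi^{-p}\,d\zeta\,.
\end{equation}
If $0\leq\beta<\beta_*$, then $\varphi_\beta'(\zeta_1)>0$ for some $\zeta_1<0$.
\end{theorem}

\begin{proof}
Notice that $\varphi_\beta''$ is strictly increasing. Let $B$ be the set of $\beta\geq0$ for which $\varphi_\beta''$ takes a negative value. It is open in $[0,\infty)$ and contains $0$. If $\beta\geq0$ is not in $B$, then $\varphi_\beta\geq1$, and $\varphi_\beta$ is defined on $\R$. In that case Lemma~\ref{compare} gives
\begin{equation}\label{order}
\varphi_{\beta'}''\geq\varphi_\beta''+\beta'-\beta\quad\mbox{on}\quad(-\infty,0]\quad\mbox{for all}\quad\beta'>\beta\,.
\end{equation}
So $B$ is an interval.

Suppose that, at some $\zeta_0\leq0$,
\begin{equation}\label{criterion}
\varphi_\beta'(\zeta_0)\leq0\,,\qquad\varphi_\beta''(\zeta_0)=2a>0\,,\qquad
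\int_0^\infty\left(\varphi_\beta(\zeta_0)+\frac a2\xi^2\right)^{-p}d\xi<a\,.
\end{equation}
A continuation argument then shows that $\varphi_\beta''>a$ on $(-\infty,\zeta_0]$, so $\beta\notin B$. For large $\beta$, (\ref{criterion}) holds with $\zeta_0=0$. Hence $B=[0,\beta_*)$ with $0<\beta_*<\infty$. If $\varphi''(-\infty)$ were positive, (\ref{criterion}) would hold with strict inequalities at a very negative $\zeta_0$. It would then also hold for some $\beta<\beta_*$, which is impossible. Thus $\varphi''(-\infty)=0$. Any solution with this property is convex, so uniqueness follows from (\ref{order}).

By convexity, $\varphi\geq c(1+|\zeta|)$. Hence $\varphi''\leq C(1+|\zeta|)^{1-p}$ for $\zeta<0$, and this is integrable if $p>2$. For $\zeta>0$ we have $\varphi\geq1+\beta_*\zeta^2/2$. So $I_0^*$, $I_1^*$ and $I_2^*$ are finite, and
\[
\varphi(\zeta)=1+\frac{I_2^*}2-I_1^*\zeta+\frac\kappa2\zeta^2-\frac12\int_\zeta^\infty(\xi-\zeta)^2\varphi(\xi)^{-p}\,d\xi\,.
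\]
This gives the expansion, and $\nu>1$ because $(I_1^*)^2\leq I_0^*I_2^*<\kappa I_2^*$.

Finally, let $\beta\in B$. If $\varphi_\beta'\leq0$ for all $\zeta<0$, then $\varphi_\beta\geq1$ would be defined on $(-\infty,0]$, with $\varphi_\beta''\leq-c$ near $-\infty$. This would make $\varphi_\beta'$ positive there, a contradiction.
\end{proof}

\begin{remark}
For $p=2$, equation (\ref{inner}) can be solved in terms of Airy functions (cf. \cite{DW}). Let $a_1$ and $a_1'$ be the largest zeros of $\Ai$ and $\Ai'$. Direct differentiation shows that $\varphi=(\Ai(a_1')/\Ai(x))^2$, where $d\zeta=-2^{1/3}\varphi\,dx$ and $x>a_1$, and that $2\varphi\varphi''-(\varphi')^2=-2^{4/3}x$. The constants in (\ref{M2}) are then
\[
\kappa=2^{1/3}\left(\frac{\Ai'(a_1)}{\Ai(a_1')}\right)^2\,,\qquad\nu=\frac{2^{1/3}|a_1|}{\kappa}\,.
\]
\end{remark}

\end{document}
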